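\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A torus obstructing symplectic desingularization]{A torus
obstructing symplectic desingularization of moduli spaces of sheaves
on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a complex projective K3 surface $X$ and a generic ample line bundle
$\cO_X(1)$. For $n\ge 2$, write $M_{2n}$ for the projective variety
parametrizing Gieseker semistable sheaves of rank $2$ on $X$ with
$c_1=0$ and $c_2=2n$, and $M^s_{2n}$ for its stable locus. By a
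\emph{symplectic desingularization} we mean a proper birational
morphism from a smooth variety carrying a holomorphic symplectic form.
The morphism need not be projective. The following question is due to
O'Grady (\cite{OG} 0.1).

\begin{question}\label{q}
For which $n$ does $M_{2n}$ have a symplectic desingularization?
\end{question}

O'Grady constructed one for $n=2$ and expected none for larger $n$.
Kiem \cite{Ki} confirmed this under a numerical condition on $n$
(Corollary \ref{cor} below), which Choy and Kiem \cite{CK} removed.
Both papers apply motivic integration to O'Grady's detailed description
of Kirwan's desingularization. Kaledin and Lehn \cite{KL} excluded
projective symplectic desingularizations by proving a formality theorem
and relating the singularities to nilpotent orbits. The proof that is
now standard is that of Kaledin, Lehn and Sorger \cite{KLS}, who treat
other Mukai vectors as well. They show that the moduli space is locally
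factorial, by way of the Kuranishi map, dimension estimates for a
moment map, Grothendieck's theorem on complete intersections and
descent from the Quot scheme.

All of these proofs rest on a local analysis of the singularities. In
this note we give a short proof which uses nothing about the singular
locus except a bound on its dimension.

\begin{theorem}\label{main}
For every $n\ge 3$, the variety $M_{2n}$ admits no symplectic
desingularization.
\end{theorem}

The argument is topological. Put $T=(\cc^*)^2$. A symplectic
desingularization $Y$ would differ from $M^s_{2n}$ only in codimension
at least two, so every cohomology class of degree two on $M^s_{2n}$
would extend to $Y$. Every morphism $T\to Y$ extends to the complement
of a finite set in $\cc^2$, where there is no cohomology of degree two.
Hence all morphisms $T\to M^s_{2n}$ would induce zero on $H^2$
(Theorem \ref{crit}). This reduces Theorem \ref{main} to the next
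statement, in which $\mu_N$ is the group of $N$-th roots of unity.

\begin{proposition}\label{prop}
For every $n\ge 3$ there are a morphism $f:T\to M^s_{2n}$ and an
integer $N$ such that $f^*:H^2(M^s_{2n};\mu_N)\to H^2(T;\mu_N)$ is not
zero.
\end{proposition}

The reduction is carried out in section \ref{prelim}. In section
\ref{mainproof} we write down $f$ in terms of two anticommuting
$2\times 2$ matrices.

Since $2n-3=1$ for $n=2$, the hypothesis of Kiem's theorem forces
$n\ge 3$. So Theorem \ref{main} contains it.

\begin{corollary}[\cite{Ki} Theorem 1.2]\label{cor}
Let $a_n$ denote the Euler number of the Hilbert scheme $X^{[n]}$. If
$2n-3$ does not divide $n\,a_n$, then $M_{2n}$ admits no symplectic
desingularization.
\end{corollary}

Both halves of the argument have precedents. Lemma \ref{small} is a
known case of the semismallness of symplectic resolutions
\cite{Ka,Na,Wi}, and the device of conjugating the symplectic form in
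its proof is taken from that work. The class which we pull back to $T$
lifts the Brauer class obstructing a universal sheaf. For vector
bundles on a curve, Biswas, Hogadi and Holla \cite{BHH} showed that
this Brauer class, when nonzero, does not extend to a
desingularization, by pulling it back to a ramified cyclic algebra over
$\cc(s,t)$. Our test on $T$ is a topological version of theirs. What we
add is its use against symplectic desingularizations, and the explicit
family of stable sheaves in section \ref{mainproof}.

\section{Preliminaries}\label{prelim}

We first derive the obstruction for an arbitrary variety, and then list
the standard facts needed about $M_{2n}$ and about $PGL(N)$-bundles.
Cohomology with constant coefficients is taken in the classical
topology.

\begin{lemma}\label{small}
Let $W$ be an irreducible projective variety and $U\subset W$ a smooth
open subset whose complement has codimension at least $3$. If
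$\rho:Y\to W$ is a symplectic desingularization, then $\rho$ is an
isomorphism over $U$, and $Y-\rho^{-1}(U)$ has codimension at least $2$
in $Y$.
\end{lemma}

\begin{proof}
We may replace $W$ by its normalization. Let $\dim Y=2m$ and let
$\sigma$ be the symplectic form, so that $\sigma^m$ trivializes $K_Y$.
As $\rho^{-1}$ is defined outside codimension two, Hartogs' theorem
gives a $2m$-form $\theta$ on $U$ with $\rho^*\theta=\sigma^m$ on
$\rho^{-1}(U)$. Thus the Jacobian of $\rho$ has no zero over $U$. Being
proper, birational and \'etale over $U$, the map $\rho$ is an
isomorphism there.

The Grauert--Riemenschneider theorem \cite{GR} says that
$R^i\rho_*K_Y=0$ for $i>0$ whenever $\rho$ is proper and birational
with $Y$ smooth. Here $K_Y\cong\cO_Y$ and $\rho_*\cO_Y=\cO_W$, so
\begin{equation}\label{gr}
\rho^*:H^q(W,\cO_W)\longrightarrow H^q(Y,\cO_Y)
\quad\text{is bijective for all } q.
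\end{equation}
Let $D\subset Y$ be a prime divisor and $\nu:D'\to D$ a birational
morphism from a smooth projective variety. A symplectic form has rank
$2m-2$ on every hyperplane, so the holomorphic form $\nu^*\sigma^{m-1}$
is not zero. By Hodge theory on $D'$, its complex conjugate has a
nonzero Dolbeault class in $H^{2m-2}(D',\cO_{D'})$. This class is the
pull-back of $[\bar\sigma^{m-1}]\in H^{2m-2}(Y,\cO_Y)$, and hence by
\eqref{gr} of a class on $W$. Since $D'\to W$ factors through
$\rho(D)$, we get $H^{2m-2}(\rho(D),\cO_{\rho(D)})\ne0$. Therefore
$\dim\rho(D)\ge 2m-2$, and $\rho(D)$ meets $U$.
\end{proof}

\begin{theorem}\label{crit}
Let $U\subset W$ be as in Lemma \ref{small}, and suppose that $W$ has a
symplectic desingularization. Then $f^*:H^2(U;\mu_N)\to H^2(T;\mu_N)$
is zero for every morphism $f:T\to U$ and every $N$.
\end{theorem}

\begin{proof}
Removing a closed algebraic subset of codimension at least $2$ from a
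smooth variety does not change $H^2$, because the real codimension is
at least $4$. So by Lemma \ref{small} we may view $U$ as an open subset
of the desingularization $Y$, and each class in $H^2(U;\mu_N)$ extends
to $Y$. Since $Y$ is complete, the valuative criterion extends $f$ to a
morphism $\cc^2-F\to Y$, where $F\subset\cc^2-T$ is finite. Hence $f^*$
factors through $H^2(\cc^2-F;\mu_N)=H^2(\cc^2;\mu_N)=0$.
\end{proof}

About the moduli space we use three facts.
\begin{enumerate}
\item $M^s_{2n}$ is smooth of pure dimension $8n-6$ (\cite{Mu} Theorem
0.1).
\item $\dim(M_{2n}-M^s_{2n})\le 4n$. Indeed, a point of this set is
represented by a sheaf $(I_Z\otimes L)\oplus(I_{Z'}\otimes L^{-1})$,
with $Z,Z'$ finite subschemes and $L$ a line bundle of degree $0$. The
lengths of $Z$ and $Z'$ add up to $2n+c_1(L)^2$, which is at most $2n$
by the Hodge index theorem. The bound follows because
$\dim X^{[l]}=2l$ and $\mathrm{Pic}(X)$ is countable.
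\item For all large $k$, the number $N=h^0(E(k))$ is the same for all
$[E]\in M^s_{2n}$. The isomorphism classes of pairs $(E,\phi)$, with
$[E]\in M^s_{2n}$ and $\phi:\cc^N\to H^0(E(k))$ an isomorphism, form an
open subscheme $P$ of a Quot scheme, and $P\to M^s_{2n}$ is a principal
$PGL(N)$-bundle (\cite{HL} \S4.3, in particular Corollary 4.3.5).
\end{enumerate}
For $n\ge 3$, facts (1) and (2) show that the complement of $M^s_{2n}$
has codimension at least $4n-6\ge 6$. Thus Theorem \ref{main} follows
from Proposition \ref{prop} and Theorem \ref{crit}. (The irreducibility
of $M_{2n}$ is not needed: take for $W$ the irreducible component
containing $f(T)$, and $U=W\cap M^s_{2n}$.)

Finally, a principal $PGL(N)$-bundle $P$ over a variety $U$ has a
characteristic class $w(P)\in H^2(U;\mu_N)$, the topological
obstruction to lifting it to an $SL(N)$-bundle. This class commutes
with pull-back. Suppose that $P$ is a flat bundle on $T$ whose
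monodromies along the two coordinate circles are represented by
$g,h\in GL(N)$. Then, for a suitable orientation,
\begin{equation}\label{comm}
\langle w(P),[S^1\times S^1]\rangle=ghg^{-1}h^{-1}\in\mu_N .
\end{equation}
To see this classical formula (compare \cite{Mi}), rescale $g$ and $h$
to lie in $SL(N)$, which leaves their commutator unchanged. They then
define a lift of $P$ over the union of the two circles. The $2$-cell of
$S^1\times S^1$ is attached along the commutator of these circles, so
the obstruction cocycle takes the value $ghg^{-1}h^{-1}$ on it.

\section{Proof of Proposition \ref{prop}}\label{mainproof}

Let $n\ge 3$. Put $V=\cc^2$, $R=\cc[x]/(x^n)$ and
$$A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
These matrices satisfy $A^2=B^2=1$ and $AB=-BA$, and they have no
common eigenvector.

Choose a point $p\in X$ and local coordinates $x,y$ centered at $p$.
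For $(s,t)\in T$, let $x$ act on $V\otimes R$ by multiplication and let
$y$ act by
\begin{equation}\label{y}
sA\otimes x+tB\otimes x^2 .
\end{equation}
The two operators commute, and every monomial of degree $n$ in them is
zero. They therefore make $V\otimes R$ a module over
$\cO_X/\mathfrak m_p^n=\cc[x,y]/(x,y)^n$, which we regard as a sheaf
$Q_{s,t}$ of length $2n$ supported at $p$. It is generated by
$V\otimes1$. Define $E_{s,t}$ by the resulting exact sequence
\begin{equation}\label{E}
0\longrightarrow E_{s,t}\longrightarrow V\otimes\cO_X
\longrightarrow Q_{s,t}\longrightarrow 0 .
\end{equation}
Then $E_{s,t}$ is torsion-free of rank $2$, with $c_1=0$ and $c_2=2n$.
The $Q_{s,t}$ are the fibers of a coherent sheaf on $T\times X$ which
is free over $\cO_T$, so the $E_{s,t}$ form a flat algebraic family.

\begin{lemma}\label{stable}
The sheaf $E_{s,t}$ is stable for every $(s,t)\in T$.
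\end{lemma}

\begin{proof}
Otherwise there is a subsheaf $L\subset E_{s,t}$ of rank one with
\begin{equation}\label{destab}
\chi(L(k))\ \ge\ \tfrac12\chi(E_{s,t}(k))=\chi(\cO_X(k))-n
\qquad\text{for } k\gg0 .
\end{equation}
The line bundle $L^{\vee\vee}$ then has degree $\ge0$ and embeds in
$V\otimes\cO_X$, so it is trivial. Hence $L=v\otimes I$ for a nonzero
vector $v\in V$ and an ideal sheaf $I$, whose colength is at most $n$
by \eqref{destab}.

Since $I$ annihilates $v\otimes1\in Q_{s,t}$, the submodule generated
by $v\otimes 1$ has dimension at most $n$. It contains $v\otimes R$,
and so equals $v\otimes R$. In particular
$$y\cdot(v\otimes1)=sAv\otimes x+tBv\otimes x^2\ \in\ v\otimes R .$$
Now $st\neq0$, and $x,x^2$ are linearly independent in $R$ because
$n\ge3$. So $v$ is an eigenvector of both $A$ and $B$, which is
impossible.
\end{proof}

Conjugating \eqref{y} by $A\otimes1$ changes the sign of $t$, and
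conjugating it by $B\otimes1$ changes the sign of $s$. Hence the
automorphisms $A\otimes1$ and $B\otimes1$ of $V\otimes\cO_X$ restrict
to isomorphisms
\begin{equation}\label{sym}
A\otimes1:E_{s,t}\xrightarrow{\ \sim\ }E_{s,-t},\qquad
B\otimes1:E_{s,t}\xrightarrow{\ \sim\ }E_{-s,t}.
\end{equation}
The classifying morphism of the family thus descends along the Galois
covering $T\to T$, $(s,t)\mapsto(s^2,t^2)$, to a morphism
$$f:T\longrightarrow M^s_{2n},\qquad f(s^2,t^2)=[E_{s,t}].$$
Let $P\to M^s_{2n}$ be the $PGL(N)$-bundle of fact (3) in section
\ref{prelim}.

\begin{lemma}\label{flat}
For large $k$, the bundle $f^*P$ has a flat structure whose monodromies
along the two coordinate circles are represented by anticommuting
matrices.
\end{lemma}

\begin{proof}
Trivialize $\cO_X(1)$ near $p$ and put $\Gamma=H^0(\cO_X(k))$. For
large $k$ we can choose $n$ elements of $\Gamma$ which are congruent to
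$1,x,\dots,x^{n-1}$ modulo $\mathfrak m_p^n$. Let $S$ be their span. By
\eqref{E}, the space $H^0(E_{s,t}(k))$ is the kernel of
$V\otimes\Gamma\to V\otimes R$, and this map sends $V\otimes S$
isomorphically onto $V\otimes R$ for every $(s,t)$. Therefore the
projection
$$H^0(E_{s,t}(k))\longrightarrow V\otimes(\Gamma/S)$$
is an isomorphism. Call its inverse $\phi_{s,t}$ and identify
$V\otimes(\Gamma/S)$ with $\cc^N$. We obtain a morphism
$$u:T\longrightarrow P,\qquad u(s,t)=(E_{s,t},\phi_{s,t}),$$
with $u(s,t)$ lying over $f(s^2,t^2)$. The projection
$V\otimes\Gamma\to V\otimes(\Gamma/S)$ commutes with the involutions
$A\otimes1$ and $B\otimes1$, so \eqref{sym} gives
$$u(-s,t)=u(s,t)\cdot(B\otimes1),\qquad
u(s,-t)=u(s,t)\cdot(A\otimes1).$$
In other words, $u$ trivializes $f^*P$ on the covering
$(s,t)\mapsto(s^2,t^2)$, and the deck transformations act in this
trivialization by constant matrices. This is a flat structure with
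monodromies $B\otimes1$ and $A\otimes1$.
\end{proof}

By Lemma \ref{flat} and \eqref{comm}, the class
$w(P)\in H^2(M^s_{2n};\mu_N)$ satisfies
$$\langle f^*w(P),[S^1\times S^1]\rangle=-1\neq 1 .$$
This proves Proposition \ref{prop}, and with it Theorem \ref{main}.
\qed

\begin{remark}
The genericity of $\cO_X(1)$ was never used, so Theorem \ref{main}
holds for every polarization. The hypothesis $n\ge3$ was used twice:
for the inequality $4n-6\ge3$, and to have $x^2\ne0$ in $R$. Both fail
in O'Grady's case $n=2$.
\end{remark}

\begin{remark}
For rank $2$ bundles on a curve, the result of \cite{BHH} was first
obtained by Nitsure \cite{Ni} from an explicit desingularization.
Belmans, Petrella and Torres \cite{BPT} have adapted the method of
\cite{BHH} to moduli of quiver representations. Both \cite{BHH} and
\cite{BPT} concern smooth moduli stacks, and in \cite{BHH} smoothness
is used to move a twisted family of strictly semistable bundles into
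the stable locus. On a K3 surface the stack is singular at
$I_Z\oplus I_Z$, and formula \eqref{y} takes the place of that step.
\end{remark}

\end{document}
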